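\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\dR}{\mathbb R}
\newcommand{\dE}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\gt}{\mathfrak t}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{{\rm i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Expansion theorems for an arbitrary indefinite weight]
{Expansion theorems for\\ Sturm-Liouville problems\\ with an arbitrary indefinite weight}
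\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 34L10; Secondary 34B24, 42C15, 47B50, 60J55}
\keywords{indefinite Sturm-Liouville problem, singular critical point, Riesz basis, Riesz means, half-range expansion}

\begin{abstract}
The root functions of a regular problem $-f''+qf=\lambda rf$ with self-adjoint boundary conditions need not be a Riesz basis of $L^2_{|r|}$ if $r$ changes sign. We prove expansion theorems which hold for every real integrable weight $r\ne0$ a.e., whatever its sign changes. The expansion of each $f\in L^1_{|r|}$ is summable to $f$ almost everywhere by Riesz means of order one, and no smaller order suffices in general. The root functions are always a Riesz basis of a Hilbert space of measurable functions which lies between two weighted $L^2$ spaces, and they are a frame outside a set of arbitrarily small measure. For the Dirichlet Laplacian in any dimension we obtain an exact Plancherel formula and a half-range expansion theorem.
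\end{abstract}

\maketitle

\section{Introduction}

Fix a compact interval $[a,b]$ and real functions $q,r\in L^1[a,b]$ with $r\neq0$ a.e. Nothing else is assumed about $r$; for instance, it may take both signs in every subinterval. We study the equation
\begin{equation}\label{eq:sp}
-f''+qf=\lambda rf\quad\text{on}\quad[a,b]
\end{equation}
with arbitrary self-adjoint boundary conditions
\begin{equation}\label{eq:bc}
\mathsf C\begin{pmatrix}f'(a)\\-f'(b)\end{pmatrix}=\mathsf D\begin{pmatrix}f(a)\\f(b)\end{pmatrix},
\qquad \rank(\mathsf C|\mathsf D)=2,\quad \mathsf C\mathsf D^*=\mathsf D\mathsf C^*.
\end{equation}
Put $[f,g]=\int_a^bf\bar g\,r\,dx$. Apart from a finite-dimensional space $V_0$, the root subspaces are spanned by eigenfunctions $e_n$ with real eigenvalues $\lambda_n$ and $[e_n,e_m]=\sgn(\lambda_n)\delta_{nm}$. Thus every $f\in L^1_{|r|}$ has a formal expansion
\begin{equation}\label{eq:exp}
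f\sim f_0+\sum_{n\ge1}c_n(f)e_n,\qquad f_0\in V_0,\quad c_n(f)=\sgn(\lambda_n)[f,e_n].
\end{equation}
The basic question is in what sense this series represents $f$.

For $f$ in the form domain the series converges uniformly (see \cite{CL}). For larger classes of functions, research has concentrated on the \emph{Riesz basis property}, that is, on whether the root functions are a Riesz basis of $L^2_{|r|}$. This holds for weights with power-like turning points by the work of Beals \cite{B} and \'Curgus and Langer \cite{CL}. Volkmer \cite{V} discovered that it can fail, and Parfenov \cite{P} characterized it for odd weights with one turning point (see also \cite{K}). \'Curgus, Fleige and Kostenko \cite{CFK}, whose paper is our starting point, obtained criteria for finitely many locally odd-dominated turning points and the conditions \eqref{eq:bc}. Further non-odd weights are treated in \cite{CDT}.

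When the property fails, one can still complete the span of the $e_n$ in the norm $(\sum|c_n|^2)^{1/2}$; compare \cite{B,KKLZ} and the regularized forms in \cite{F}. However, this is an abstract space, and convergence in it says nothing a priori about the values of a function. The pointwise theory, in turn, relies on asymptotic formulas for solutions, and hence on regularity of the weight (see, e.g., \cite{EF,M}).

Our purpose is to answer the basic question with no condition on the weight. The first main result, Theorem~\ref{th:FL}, extends the Fej\'er--Lebesgue theorem to all problems \eqref{eq:sp}, \eqref{eq:bc}. For every $f\in L^1_{|r|}$ the Riesz means
\begin{equation}\label{eq:riesz}
\sigma^\delta_\Lambda f=f_0+\sum_{|\lambda_n|<\Lambda}\Bigl(1-\frac{\lambda_n^2}{\Lambda^2}\Bigr)^{\delta}c_n(f)e_n
\end{equation}
of order $\delta=1$ converge to $f$ almost everywhere. The parts with $\lambda_n>0$ and $\lambda_n<0$ even converge separately, although the corresponding spectral projections may be unbounded in $L^2_{|r|}$. As far as we know, the theorem is new also for positive $r\in L^1$. In contrast to the trigonometric case, the order one is sharp. For a generic weight, the means of every order $\delta<1$ of the bounded function $\sgn r$ are unbounded almost everywhere (Theorem~\ref{th:sharp}).

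The second main result, Theorem~\ref{th:K}, is a substitute for the Riesz basis property which is always available. There is a function $\rho$, positive a.e., such that
\begin{equation}\label{eq:two}
\int_a^b|f|^2\rho\,|r|\,dx\ \le\ \|f_0\|^2+\sum_n|c_n(f)|^2\ \le\ \int_a^b|f|^2\rho^{-1}|r|\,dx
\end{equation}
for all $f\in L^1_{|r|}$. Every series $\sum c_ne_n$ with $(c_n)\in\ell^2$ converges unconditionally in $L^2_{\rho|r|}$ and is determined by its sum. So the abstract completion is a space of functions. The Riesz basis property is the case of a constant $\rho$; we do not discuss here for which weights it occurs.

In Section~\ref{sec:dir} we turn to the Dirichlet problem $-\Delta f=\lambda rf$ in any dimension. There $\rho$ can be taken, up to a factor $1/2$, to be a persistence probability of Brownian motion. We compute $\sum|c_n(f)|^2$ exactly, and show that every square integrable function on $\{r>0\}$ has a unique convergent half-range expansion with coefficients in $\ell^2$. Such expansions were the original motivation in \cite{B,KKLZ}.

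\section{The expansion associated with the problem}

We write $|E|$ for the Lebesgue measure, $\|\cdot\|_E$ for the unweighted $L^2(E)$ norm, and $\|\cdot\|=\|\cdot\|_{[a,b]}$. The interval concentric with $I$ and of length $t|I|$ is denoted by $tI$.

\subsection{The form domain and the root functions}
The form $\gt[u,v]$ of \eqref{eq:sp}, \eqref{eq:bc} is the sum of $\int_a^b(u'\bar v'+qu\bar v)\,dx$ and a Hermitian form in the boundary values. Its domain $V$ is either $H^1(a,b)$, or the subspace given by one or both of the conditions $f(a)=0$, $f(b)=0$, or the subspace given by $\gamma f(a)=f(b)$ with some $\gamma\ne0$; see \cite[Section~2]{CFK}. We equip $V$ with the $H^1$ norm. Let $V^*$ be its antidual, so that $L^1[a,b]\subset V^*$, and let $\cL:V\to V^*$ be the operator of $\gt$. The next lemma is well known (cf.\ \cite{CL}). We recall the proof to make clear that the sign changes play no role.

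\begin{lemma}\label{lem:basis}
There are a finite-dimensional sum $V_0$ of root subspaces and eigenfunctions $e_n$ with real eigenvalues, $1\le|\lambda_n|\to\infty$, such that $[e_n,e_m]=\sgn(\lambda_n)\delta_{nm}$ and $[e_n,V_0]=0$. The finite sums $v=v_0+\sum c_ne_n$, $v_0\in V_0$, are dense in $V$, and
\begin{equation}\label{eq:norms}
\|v\|_V^2\asymp\|v_0\|^2+\sum|\lambda_n||c_n|^2,\qquad
\|rv\|_{V^*}^2\asymp\|v_0\|^2+\sum\frac{|c_n|^2}{|\lambda_n|}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $\cL-\lambda r$ is a compact perturbation of the Riesz isomorphism. Eigenfunctions with eigenvalues in the upper half-plane span a $\gt$-neutral, hence finite-dimensional, subspace. So $\cL-\lambda r$ is invertible for some $\lambda$, and then outside a discrete set. Let it be invertible at $\mu\in\dR$. The operator $K=(\cL-\mu r)^{-1}r$ is compact, injective and self-adjoint in the Pontryagin space $(V,\gt-\mu[\cdot,\cdot])$. By Pontryagin's theorem it has an invariant maximal nonpositive subspace. Choose a finite set of eigenvalues of the problem, symmetric about $\dR$ and including all those with $|\lambda|\le2|\mu|+1$, such that the sum $V_0$ of their root subspaces contains this subspace. The orthogonal complement of $V_0$ is a Hilbert space. Apply the spectral theorem there, and note that $\|rv\|_{V^*}\asymp\|Kv\|_V$.
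\end{proof}

Since $rV$ is dense in $V^*$, every $h\in V^*$ has a unique expansion $h=rh_0+\sum\hat h_nre_n$ with $h_0\in V_0$. For $h=rf$ this defines $f_0=h_0$ in \eqref{eq:exp}, and $\hat h_n=c_n(f)$. If $A_0$ is the operator of the problem on $V_0$, then
\begin{equation}\label{eq:res}
u_\lambda:=(\cL-\lambda r)^{-1}h=(A_0-\lambda)^{-1}h_0+\sum_n\frac{\hat h_ne_n}{\lambda_n-\lambda}.
\end{equation}
We put
\[
S^\pm_\Lambda h=\sum_{0<\pm\lambda_n<\Lambda}\Bigl(1-\frac{\lambda_n^2}{\Lambda^2}\Bigr)\hat h_ne_n,\qquad
S^*h=\sup_{\Lambda>0}\bigl(|S^+_\Lambda h|+|S^-_\Lambda h|\bigr).
\]
Replacing $r$ by $-r$ interchanges the two signs, so it will suffice to estimate $S^+_\Lambda$.

\subsection{Admissible sets}

\begin{definition}
Compact sets $F\subset G\subset(a,b)$ form an \emph{admissible pair} if there is $\ell_0\in(0,1)$ such that $\dist(G,\{a,b\})>9\ell_0$, $\ell_0\le|r|\le1/\ell_0$ on $G$, and for every interval $I$ with $|I|\le\ell_0$:
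\begin{enumerate}
\item[(G)] $\int_I|r(y)-r(x)|\,dy\le\frac18|r(x)||I|$ for all $x\in G\cap9I$;
\item[(F)] $|I\setminus G|\le|I|/100$ if $F\cap9I\neq\emptyset$.
\end{enumerate}
\end{definition}

There are admissible pairs with $|[a,b]\setminus F|$ arbitrarily small. To see this, apply Lebesgue's differentiation theorem and Egorov's theorem, first to $r$ and then to $\chi_G$. Until the end of Subsection~\ref{ss:FL} an admissible pair is fixed, and the constants $C,c>0$ depend only on the problem and on this pair.

\begin{lemma}\label{lem:local}
Let $I$ be an interval which meets $G$, with $|I|\le\ell_0$. If $v\in H^1(I)$ and $W'=rv$ on $I$, then
\[
\sup_I|v|^2\le C\bigl(|I|\,\|v'\|_I^2+|I|^{-3}\|W\|_I^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the tent function of height $1$ over $I$. By (G), $|\int r\varphi|\ge c|I|$ and $\int_I|r|\le C|I|$. For $y\in I$ we have
\[
v(y)\int r\varphi=\int(v(y)-v)r\varphi-\int W\varphi'.
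\]
The terms on the right are bounded by $C|I|^{3/2}\|v'\|_I$ and $2|I|^{-1/2}\|W\|_I$.
\end{proof}

\section{Square summable coefficients and a maximal inequality}

In this section we show that on $G$ the $e_n$ behave like an orthogonal system. We use martingales adapted to $r$ and an average over dyadic grids. Both devices come from proofs of $T(b)$ theorems \cite{CJS,NTV}.

\begin{proposition}\label{prop:max}
Let $(c_n)\in\ell^2$ and $p_j=\sum_{|\lambda_n|\le4^j}c_ne_n$. Then
\[
\Bigl\|\sup_{j\ge0}|p_j|\Bigr\|_G^2\le C\sum|c_n|^2.
\]
\end{proposition}

\begin{proof}
We may assume that $v=\sum c_ne_n$ is a finite sum and $\sum|c_n|^2=1$. Fix $j_0$ with $2^{-j_0}\le\ell_0$. For $j\le j_0$ we have $\sup|p_j|\le C$. Let $W_j$ be the primitive of $r(v-p_j)$ with mean zero. Since $H^1_0\subset V$, we have $\|W_j\|\le C\|r(v-p_j)\|_{V^*}$. Summing geometric series in \eqref{eq:norms} gives
\[
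\sum_{j\ge j_0}\bigl(4^{-j}\|p_j'\|^2+4^j\|W_j\|^2\bigr)\le C.
\]
Let $\Gamma_j=(\omega+2^{-j}\mathbb Z)\cap[a,b]$. The average of $2^{-j-1}\sum_{y\in\Gamma_{j+1}}|W_j(y)|^2$ over $\omega\in[0,1)$ is $\|W_j\|^2$. So we can fix $\omega$ such that
\[
\sum_{j\ge j_0}2^j\sum_{y\in\Gamma_{j+1}}|W_j(y)|^2\le C.
\]
A half-open interval $I$ between neighboring points of $\Gamma_j$, $j\ge j_0$, is said to be of generation $j$. We call it \emph{active} if it meets $G$, and then put
\[
\varepsilon_I=\int_I|p_j'|\,dx+2^j\sum_{y\in\Gamma_{j+1}\cap\bar I}|W_j(y)|.
\]
The preceding bounds give $\sum_{I\text{ active}}|I|\varepsilon_I^2\le C$. Let $I'$ be an active interval $I$ of generation $j$, or one of its halves. By (G), the mean of $r$ over $I'$ lies between $\frac78r(x)$ and $\frac98r(x)$ for every $x\in G\cap I$. Writing $rv=rp_j+W_j'$, we see that $m_{I'}:=\int_{I'}rv\big/\int_{I'}r$ satisfies
\begin{equation}\label{eq:mI}
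|m_{I'}-p_j(y)|\le C\varepsilon_I,\qquad y\in I.
\end{equation}

Fix one of the finitely many active intervals $I_0$ of generation $j_0$. On $G\cap I_0$ the weight has the sign of $\int_{I_0}r$, say $r>0$. Since $G$ is closed, $I_0$ is the disjoint union of $G\cap I_0$ and the maximal inactive intervals $I'\subset I_0$. Define a measure $\nu$ and a function $\tilde v$ on $I_0$ as follows. On $G$ put $d\nu=r\,dx$ and $\tilde v=v$. On each $I'$ let the density of $\nu$ be the mean of $r$ over $I'$, and put $\tilde v=m_{I'}$. Then $\nu$ is positive and comparable to the Lebesgue measure. For each active or maximal inactive $I\subset I_0$, the $\nu$-average of $\tilde v$ over $I$ is $m_I$.

Partition $I_0$ into the active intervals of generation $j$ and the maximal inactive intervals of generation at most $j$. Let $M_j$ be the corresponding conditional expectation of $\tilde v$ with respect to $\nu$. By \eqref{eq:mI}, $|M_{j_0}|\le C$, and $|M_{j+1}-M_j|\le C\varepsilon_I$ on each active $I$ of generation $j$. Elsewhere $M_{j+1}=M_j$. Orthogonality of martingale differences and Doob's inequality yield $\|\sup_j|M_j|\|_{I_0}\le C$. Finally, \eqref{eq:mI} gives $\sum_j\|M_j-p_j\|^2_{G\cap I_0}\le C$.
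\end{proof}

\begin{corollary}\label{cor:L2}
\begin{enumerate}
\item[(i)] For finite sums, $\|v_0+\sum c_ne_n\|_G^2\le C(\|v_0\|^2+\sum|c_n|^2)$.
\item[(ii)] If $h\in L^2[a,b]$ vanishes outside $G$, then $\|S^*h\|_G\le C\|h\|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Claim (i) is immediate. By duality it gives $\sum|\hat h_n|^2\le C\|h\|^2$ in (ii). Put
\[
p_j=\sum_{0<\lambda_n\le4^j}\hat h_ne_n,\qquad Z_\Lambda=\sum_{0<\lambda_n\le\Lambda}\frac{\lambda_n^2}{\Lambda^2}\hat h_ne_n.
\]
Then $S^+_{4^j}h=p_j-Z_{4^j}$ and $\Lambda\partial_\Lambda S_\Lambda^+h=2Z_\Lambda$ for a.a.\ $\Lambda$. Hence
\[
\sup_\Lambda|S_\Lambda^+h|^2\le C\Bigl(\sup_j|p_j|^2+\sum_j|Z_{4^j}|^2+\int_1^\infty|Z_\Lambda|^2\frac{d\Lambda}\Lambda\Bigr).
\]
Integrate over $G$. Use Proposition~\ref{prop:max} for the first term and (i) for the other two.
\end{proof}

\section{Integrable functions and general boundary conditions}

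\subsection{Decay of solutions}
The following estimate is of Combes--Thomas type \cite{CT}. To reach the order $\delta=1$ we need its constants to be independent of $\arg\lambda$.

\begin{lemma}\label{lem:decay}
There is $\ell_1\in(0,\ell_0/2]$ with the following property. Let $x_0\in F$, $\ell\le\ell_1$, $Q=(x_0-\ell,x_0+\ell)$, and $\lambda=k^2\e^{\I\theta}$ with $k\ge100/\ell$. If $u$ solves \eqref{eq:sp} on $Q$, then
\[
\|u\|^2_{G\cap\frac14Q}\le Ck^{-2}\e^{-c\ell k|\sin\theta|}\|u'\|_Q^2.
\]
\end{lemma}

\begin{proof}
Let $y\in G$ with $|y-x_0|\le3\ell/4$, and let $I=(y-1/k,y+1/k)$. Lemma~\ref{lem:local} with $W(x)=\lambda^{-1}(-u'(x)+\int_y^xqu)$ gives
\[
\sup_I|u|^2\le Ck^{-1}\|u'\|_I^2+Ck^{-2}\sup_I|u|^2.
\]
The last term can be absorbed if $\ell_1$ is small. Moreover, $\int_I|u''|\le Ck\sup_I|u|$ by (G). Therefore
\begin{equation}\label{eq:cell}
k|u(y)|^2+k^{-1}|u'(y)|^2\le C\int_{y-1/k}^{y+1/k}|u'|^2dx.
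\end{equation}

Put $E(s)=\int_{x_0-s}^{x_0+s}|u'|^2dx$ and let $s\in[\ell/2,3\ell/4]$. By \eqref{eq:cell} at $y=x_0$, we have $|u|^2\le C\ell E(s)$ on $[x_0-s,x_0+s]$. So the integral of $|q||u|^2$ over this interval is at most $E(s)/2$ if $\ell_1$ is small. Multiply \eqref{eq:sp} by $\bar u/\lambda$, integrate by parts and take imaginary parts. The term containing $r$ drops out, and
\[
\tfrac12|\sin\theta|E(s)\le|uu'|(x_0-s)+|uu'|(x_0+s).
\]
If both points $x_0\pm s$ lie in $G$, then \eqref{eq:cell} bounds the right side by $C(E(s+1/k)-E(s-1/k))$, whence
\[
E(s+1/k)\ge(1+c|\sin\theta|)E(s-1/k).
\]
By (F), such $s$ fill a set of measure at least $\ell/5$. This set contains at least $k\ell/20$ points at mutual distances $\ge2/k$. Consequently $E(\ell/3)\le\e^{-c\ell k|\sin\theta|}E(\ell)$. It remains to integrate \eqref{eq:cell} over $y\in G\cap\frac14Q$.
\end{proof}

\subsection{A localization principle}
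We decrease $\ell_1$ so that $\ell_1^{-2}\ge\|A_0\|$.

\begin{proposition}\label{prop:loc}
Let $Q$ be as in Lemma~{\rm\ref{lem:decay}}. If $h\in L^1[a,b]$ vanishes on $Q$, then
\[
\|S^*h\|_{G\cap\frac14Q}\le C\ell^{-1}\|h\|_{V^*}.
\]
\end{proposition}

\begin{proof}
Let $\|h\|_{V^*}=1$ and $\Lambda_0=(200/\ell)^2$.

\emph{Low frequencies.} Suppose that
\begin{equation}\label{eq:low}
v=\sum m_n\hat h_ne_n,\qquad|m_n|\le\min\{1,\Lambda_0/|\lambda_n|\}.
\end{equation}
Then $\|v\|_V\le C\Lambda_0$ and $\|rv\|_{V^*}\le C$ by \eqref{eq:norms}. Lemma~\ref{lem:local} gives $\sup_Q|v|\le C\ell^{-3/2}$. So the supremum of all such $|v|$ has $L^2(Q)$ norm at most $C/\ell$.

\emph{A maximal function of the resolvent.} With $u_\lambda$ from \eqref{eq:res} and $\eta\in\dR\setminus\{0\}$, put
\[
U_\eta(x)=\sup\bigl\{|u_{z^2}(x)|:\ \im z=\eta,\ |\arg z|\le\pi/4,\ |z|^2\ge\Lambda_0\bigr\}.
\]
Let $\Sigma_\eta$ be the union of the discs of radius $|\eta|/4$ centered at these points $z$. On $\Sigma_\eta$ we have $|\arg z|\le\pi/3$, $|z|\ge150/\ell$ and $|\im z^2|/|z|\ge\frac34|\eta|$. The mean value inequality in $z$ and Lemma~\ref{lem:decay} give
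\[
\|U_\eta\|^2_{G\cap\frac14Q}\le C\eta^{-2}\e^{-c\ell|\eta|}\iint_{\Sigma_\eta}|z|^{-2}\|u_{z^2}\|_V^2,
\]
where the integral is taken with respect to area. For $z\in\Sigma_\eta$ and either sign of $\lambda_n$,
\[
\frac{|\lambda_n|}{|z||\lambda_n-z^2|}\le\frac1{|z|}+\frac{|z|}{|\lambda_n-z^2|}\le\frac C{|z|}+\frac1{|z-|\lambda_n|^{1/2}|}.
\]
For real $t$, the integral of $|z-t|^{-2}$ over the strip $|\im z-\eta|\le|\eta|/4$ equals $\pi\log\frac53$. By \eqref{eq:norms} and \eqref{eq:res}, the integral over $\Sigma_\eta$ is therefore at most $C$. Thus
\begin{equation}\label{eq:U}
\|U_\eta\|_{G\cap\frac14Q}\le C|\eta|^{-1}\e^{-c\ell|\eta|}.
\end{equation}

\emph{The contour integral.} For $\Lambda\le\Lambda_0$ the function $S_\Lambda^+h$ has the form \eqref{eq:low}. Let $\Lambda>\Lambda_0$. By continuity we may assume that $\Lambda$ is not an eigenvalue. Then
\[
S^+_\Lambda h=-\frac1{2\pi\I}\oint\Bigl(1-\frac{\lambda^2}{\Lambda^2}\Bigr)\sum_n\frac{\hat h_ne_n}{\lambda_n-\lambda}\,d\lambda,
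\]
where we integrate over the boundary of $\{|\lambda|<\Lambda,\ \re\lambda>0\}$. The segment $[-\I\Lambda_0,\I\Lambda_0]$ contributes a function of the form \eqref{eq:low}, with
\[
m_n=\frac1{2\pi}\int_{-\Lambda_0}^{\Lambda_0}\Bigl(1+\frac{y^2}{\Lambda^2}\Bigr)\frac{\lambda_n\,dy}{\lambda_n^2+y^2}.
\]
On the remaining part $\Gamma$ of the contour we replace the series by $u_\lambda$. The error is uniformly bounded, since the integral of the term $(A_0-\lambda)^{-1}h_0$ can be moved to a half-circle of radius $\Lambda_0$. Write $\lambda=z^2$, $|\arg z|\le\pi/4$, and use $\eta=\im z$ as a parameter. On the arc and on both segments of $\Gamma$,
\[
|1-\lambda^2/\Lambda^2|\,|d\lambda|\le C|\eta|\,|d\eta|.
\]
Hence the integral over $\Gamma$ is bounded pointwise by $C\int_\dR|\eta|U_\eta\,d\eta$, which does not depend on $\Lambda$. By \eqref{eq:U}, the norm of this function in $L^2(G\cap\frac14Q)$ is at most $C\int_\dR\e^{-c\ell|\eta|}d\eta\le C/\ell$.
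\end{proof}

\subsection{The Fej\'er--Lebesgue theorem for the general eigenvalue problem}\label{ss:FL}
We now prove the first main result. As in \cite{BK}, we use a Calder\'on--Zygmund decomposition in which an $L^2$ estimate takes the place of kernel bounds.

\begin{theorem}\label{th:FL}
Let $q,r\in L^1[a,b]$ be real, $r\ne0$ a.e., and consider problem \eqref{eq:sp}, \eqref{eq:bc}. For every $f\in L^1_{|r|}$ the limits $f_\pm=\lim_{\Lambda\to\infty}S^\pm_\Lambda(rf)$ exist a.e., and
\[
f=f_0+f_++f_-=\lim_{\Lambda\to\infty}\sigma^1_\Lambda f\quad\text{a.e.}
\]
Moreover, for every admissible pair there is a constant $C$ such that
\begin{equation}\label{eq:weak}
\bigl|\{x\in F:\ S^*(rf)(x)>\alpha\}\bigr|\le\frac C\alpha\int_a^b|f||r|\,dx,\qquad\alpha>0.
\end{equation}
\end{theorem}

\begin{proof}
Put $h=rf$. In proving \eqref{eq:weak} we may assume that $F\ne\emptyset$ and $\alpha>\|h\|_{L^1}/(b-a)$. Select the maximal dyadic subintervals $I$ of $[a,b)$ for which
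\[
\int_I|h|\,dx>\alpha|I|\qquad\text{or}\qquad3I\cap F=\emptyset.
\]
The parent of a selected interval has neither property, so $\int_I|h|\le2\alpha|I|$ and $9I\cap F\ne\emptyset$. Almost every point outside the selected intervals lies in $F$ and satisfies $|h|\le\alpha$. Put
\[
b_I=h\chi_I-\frac{\chi_{I\cap G}}{|I\cap G|}\int_Ih\,dx\quad\text{if }|I|\le\ell_0,\qquad b_I=h\chi_I\quad\text{otherwise},
\]
and $g=h-\sum b_I$. Then $g$ vanishes outside $G$, $\|g\|_{L^1}\le\|h\|_{L^1}$, and $|g|\le3\alpha$ by (F). Corollary~\ref{cor:L2}(ii) gives $\|S^*g\|_G^2\le C\alpha\|h\|_{L^1}$.

Either $b_I$ has mean zero or $|I|>\ell_0$. In both cases
\[
\|b_I\|_{V^*}\le C|I|^{1/2}\int_I|h|\,dx.
\]
For $m\ge0$ let $F_m$ be the set of $x\in F$ with $2^m|I|\le\dist(x,I)<2^{m+1}|I|$. If $F_m\neq\emptyset$, then $\ell:=\min\{2^m|I|,\ell_1\}\asymp2^m|I|$. So $F_m$ is covered by a bounded number of intervals $\frac14Q$, where $Q$ has radius $\ell$ and center in $F_m$. Proposition~\ref{prop:loc} and the Cauchy--Schwarz inequality give $\int_{F_m}S^*b_I\le C2^{-m/2}\int_I|h|$. Hence
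\[
\sum_I\int_{F\setminus3I}S^*b_I\,dx\le C\|h\|_{L^1}.
\]
If $3I$ meets $F$, then $\int_I|h|>\alpha|I|$. Thus $|F\cap\bigcup3I|\le3\|h\|_{L^1}/\alpha$. Since $S^*h\le S^*g+\sum S^*b_I$, Chebyshev's inequality proves \eqref{eq:weak}.

The convergence statements are obvious for finite sums $v_0+\sum c_ne_n$, and these are dense in $L^1_{|r|}$. By \eqref{eq:weak} and the continuity of $f\mapsto f_0$, they extend to every $f\in L^1_{|r|}$ at almost all points of $F$. Finally, $|[a,b]\setminus F|$ can be made arbitrarily small.
\end{proof}

\subsection{The order of summability cannot be lowered}
Summability of order one implies summability of every higher order \cite{HR}. The next result thus shows that $\sigma^\delta_\Lambda f\to f$ a.e.\ for all weights and all $f\in L^1_{|r|}$ if and only if $\delta\ge1$. A category argument was first used in this subject by Volkmer \cite{V}.

\begin{theorem}\label{th:sharp}
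Consider the problem $-f''=\lambda rf$, $f(a)=f(b)=0$. For all $r$ in a dense $G_\delta$ subset of the real space $L^1[a,b]$, we have $r\ne0$ a.e.\ and
\[
\sup_\Lambda|\sigma_\Lambda^\delta(\sgn r)|=\infty\quad\text{a.e., for every }\delta\in[0,1).
\]
\end{theorem}

\begin{proof}
For real $r\in L^1$ and nonreal $\lambda$, let $u_\lambda\in H^1_0$ solve $-u''-\lambda ru=|r|$. Put $\vartheta=|\im\lambda|/|\lambda|$ and
\[
M_\delta(r,x)=\sup_{\lambda\notin\dR}\vartheta^{1+\delta}|\lambda|\,|u_\lambda(x)-u_{-\lambda}(x)|.
\]
Let $r\ne0$ a.e.\ and $f=\sgn r$. Here all eigenvalues are real, nonzero and semisimple, so we may let $e_n$ run through all eigenfunctions. Both $\sum|c_n(f)|^2/|\lambda_n|$ and $\sum|e_n(x)|^2/|\lambda_n|$ are finite by \eqref{eq:norms}. Fubini's theorem gives
\[
\frac{u_\lambda(x)-u_{-\lambda}(x)}{2\lambda}=\sum_n\frac{c_n(f)e_n(x)}{\lambda_n^2-\lambda^2}
=(1+\delta)\int_0^\infty\frac{s^\delta\,\sigma^\delta_{\sqrt s}f(x)}{(s-\lambda^2)^{2+\delta}}\,ds.
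\]
As $|s-\lambda^2|\ge\vartheta(s+|\lambda|^2)$, boundedness of the means at $x$ implies $M_\delta(r,x)<\infty$. The weights with $r\ne0$ a.e.\ form a dense $G_\delta$ set, and $M_\delta$ decreases in $\delta$. So it suffices to show, for fixed $\delta<1$ and $N,\varepsilon>0$, that
\[
\mathcal U(J,\varepsilon)=\bigl\{r:\ |\{x\in J:M_\delta(r,x)\le N\}|<\varepsilon\bigr\}
\]
is open and dense when $J=(a,b)$. It is open for every $J$ by Fatou's lemma, because $M_\delta(\cdot,x)$ is lower semicontinuous. We prove the following claim.

\emph{If a step function $r$ equals a constant $r_0\ne0$ on $J=(\alpha,\beta)$, then an arbitrarily small $L^1$ change on $J$ turns it into a step function in $\mathcal U(J,\varepsilon)$.}

Density follows by treating the steps of a nowhere vanishing step function one after another and using openness.

We may assume $r_0>0$. Let $p$ be the midpoint of $J$ and fix a small $\ell>0$. For large $k$ put
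\[
z=k+\I,\qquad\lambda=\frac{z^2}{r_0},\qquad\mu=\frac{2r_0}{\ell k^2},\qquad r_k=r\chi_{\{|x-p|>\ell\}}+\mu\boldsymbol\delta_p,
\]
where $\boldsymbol\delta_p$ is the unit mass at $p$. Let $g_\pm\in H^1_0$ solve $-g''\mp\lambda r_kg=\boldsymbol\delta_p$. The constants below may depend on $\ell$, but not on $k$.

Let $\psi\not\equiv0$ solve $-\psi''=\pm\lambda r_k\psi$ on $(p,b]$ with $\psi(b)=0$. Integration by parts on $[\beta,b]$ shows that $\im(z^{-2}\psi'(\beta)\overline{\psi(\beta)})\ge0$. On $[p+\ell,\beta]$ we write, for the upper and the lower sign respectively,
\[
\psi=A\e^{\I z(x-\beta)}+B\e^{-\I z(x-\beta)},\qquad\psi=A\e^{-z(x-\beta)}+B\e^{z(x-\beta)}.
\]
The inequality becomes
\[
k(|A|^2-|B|^2)+2\im(A\bar B)\ge0,\qquad|A|^2-|B|^2-2k\im(A\bar B)\ge0,
\]
so that $|B|\le(1+2/k)|A|$ and $|B|\le(2k+1)|A|$, respectively. In both cases, for large $k$, the second term of $\psi$ is at most $\e^{-\ell}$ times the first in modulus on $[p+\ell,\beta-\ell]$. In particular $|\psi'(p+\ell)|\asymp k|\psi(p+\ell)|$. Since $\psi$ is linear on $[p,p+\ell]$,
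\[
-\psi'(p+)/\psi(p)=1/\ell+O(1/k).
\]
On $[p+\ell,\beta-\ell]$ the ratio $|\psi(x)/\psi(p)|$ is $\asymp1/k$ for the upper sign and $O(1/k)$ for the lower sign. The same holds to the left of $p$. The jump condition at $p$ gives
\[
1/g_\pm(p)=2/\ell\mp\lambda\mu+O(1/k),\qquad\text{where}\quad\lambda\mu=2/\ell+O(1/k).
\]
Hence $|g_+(p)|\ge ck$ and $g_-(p)=O(1)$. It follows that $|g_+-g_-|\ge c$ on the set $J'=[\alpha+\ell,p-\ell]\cup[p+\ell,\beta-\ell]$.

Now solve $-u''\mp\lambda r_ku=|r_k|+s\boldsymbol\delta_p$ in $H^1_0$, with $s\in(0,\ell)$. The difference $w_s$ of the two solutions is affine in $s$ with slope $g_+-g_-$. Since $\vartheta^{1+\delta}|\lambda|\asymp k^{1-\delta}$, for each $x\in J'$ the inequality $\vartheta^{1+\delta}|\lambda||w_s(x)|\le2N$ holds only for a set of $s$ of measure $O(k^{\delta-1})$. By Fubini's theorem we can fix $k$ and $s$ such that $\mu<\ell$ and this inequality holds only on a subset of $J'$ of measure less than $\ell$.

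Finally, replace $\mu\boldsymbol\delta_p$ in $r_k$ by
\[
m(\mu+s/2)\chi_{(p,p+1/m)}-m(s/2)\chi_{(p-1/m,p)}.
\]
As $m\to\infty$, the resulting step functions tend to $r_k$ in $H^{-1}$, and their moduli tend to $|r_k|+s\boldsymbol\delta_p$. Since $H^1_0$ is an algebra, the corresponding solutions converge in $H^1_0$, hence uniformly. For large $m$ we obtain a step function in $\mathcal U(J,5\ell)$ whose distance from $r$ is at most $(2r_0+2)\ell$. This proves the claim.
\end{proof}

\section{A substitute for the Riesz basis property}

By Corollary~\ref{cor:L2}(i), every series
\begin{equation}\label{eq:series}
v=v_0+\sum c_ne_n,\qquad v_0\in V_0,\quad(c_n)\in\ell^2,
\end{equation}
converges in measure. Let $\cK$ be the set of all these sums.

\subsection{Uniqueness of the coefficients}
We have to exclude that a nontrivial series \eqref{eq:series} concentrates on a null set. For this we use renormalization in the sense of DiPerna and Lions \cite{DL}.

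\begin{lemma}\label{lem:unique}
If the sum $v$ in \eqref{eq:series} belongs to $L^1_{|r|}$, then \eqref{eq:series} is its expansion \eqref{eq:exp}. In particular, if $v=0$ a.e., then $v_0=0$ and all $c_n=0$.
\end{lemma}

\begin{proof}
Put $h=rv_0+\sum c_nre_n\in V^*$. We must show that $h=rv$. For $t>0$ let
\[
u(t)=\e^{-t}v_0+\sum c_n\e^{-|\lambda_n|t}e_n.
\]
This is a smooth $V$-valued function which decays exponentially. By \eqref{eq:norms},
\begin{equation}\label{eq:energy}
\int_0^\infty\bigl(\|u\|_V^2+\|r\partial_tu\|^2_{V^*}\bigr)dt<\infty.
\end{equation}
As $t\to0$, we have $ru(t)\to h$ in $V^*$ and $u(t)\to v$ in measure.

If $V$ is given by $\gamma f(a)=f(b)$, put $\beta(x)=\exp(\frac{x-a}{b-a}\log\gamma)$, so that $\beta^{-1}V$ is the periodic space. Otherwise put $\beta=1$. Let $\varphi\in\beta^{-1}V$ be real, $w=\re(u/\beta)$ and $\psi_N=\beta\varphi\cos(w/N)$. Then $\psi_N\in V$, $\|\psi_N-\beta\varphi\|_V\le C\|u\|_V/N$, and
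\[
\frac d{dt}\int_a^bN\sin(w/N)|\beta|^2\varphi\,r\,dx=\re\langle r\partial_tu,\psi_N\rangle.
\]
Integrate over $t>0$. By \eqref{eq:energy} and bounded convergence at $t=0$,
\[
\int_a^bN\sin\bigl(N^{-1}\re(v/\beta)\bigr)|\beta|^2\varphi\,r\,dx=\re\langle h,\beta\varphi\rangle+O(1/N).
\]
As $N\to\infty$, dominated convergence gives $\re\langle rv-h,\beta\varphi\rangle=0$. The same argument applies to $\I v$, and the functions $\beta\varphi$ span $V$.
\end{proof}

\subsection{The Riesz basis property in the space $\cK$}

\begin{theorem}\label{th:K}
Let $q,r\in L^1[a,b]$ be real, $r\ne0$ a.e., and consider problem \eqref{eq:sp}, \eqref{eq:bc}. There is a measurable function $\rho$ with $0<\rho\le1$ a.e.\ such that the following holds.
\begin{enumerate}
\item[(i)] Every series \eqref{eq:series} converges unconditionally in $L^2_{\rho|r|}$ and is determined by its sum. Thus $\cK$, with the norm $(\|v_0\|^2+\sum|c_n|^2)^{1/2}$, is a Hilbert space of measurable functions with a Riesz basis of root functions.
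\item[(ii)] A function $f\in L^1_{|r|}$ belongs to $\cK$ if and only if $(c_n(f))\in\ell^2$. In this case \eqref{eq:exp} converges to $f$ in $\cK$.
\item[(iii)] The inequalities \eqref{eq:two} hold for all $f\in L^1_{|r|}$, and
\[
L^2_{|r|/\rho}\subset\cK\subset L^2_{\rho|r|}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose admissible pairs $F_m\subset G_m$, $m\geq1$, such that $\bigcup G_m$ has full measure. By Corollary~\ref{cor:L2}(i) there are $C_m\ge1$ with $\int_{G_m}|v|^2|r|\le C_m\|v\|_\cK^2$ for finite sums $v$. Put $\rho=\varepsilon\sum2^{-m}C_m^{-1}\chi_{G_m}$ with $0<\varepsilon\le1$. Then
\begin{equation}\label{eq:emb}
\int_a^b|v|^2\rho|r|\,dx\le\varepsilon\|v\|^2_\cK.
\end{equation}
Together with Lemma~\ref{lem:unique}, this proves (i) and the ``only if'' part of (ii). Conversely, let $(c_n(f))\in\ell^2$. Then $\sigma^1_\Lambda f$ converges in $\cK$, and hence in measure, to the sum of \eqref{eq:exp}. By Theorem~\ref{th:FL} this sum is $f$. This proves (ii), and \eqref{eq:emb} gives the first inequality in \eqref{eq:two}.

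For a finite sum $v$, the Cauchy--Schwarz inequality and \eqref{eq:emb} yield
\[
\Bigl|[f_0,v_0]+\sum\sgn(\lambda_n)c_n(f)\bar c_n\Bigr|^2=|[f,v]|^2\le\varepsilon\|v\|_\cK^2\int_a^b|f|^2\rho^{-1}|r|\,dx.
\]
The form $[\cdot,\cdot]$ is nondegenerate on $V_0$ by the density statement in Lemma~\ref{lem:basis}. Taking the supremum over $v$, we obtain the second inequality in \eqref{eq:two} for small $\varepsilon$. The inclusions follow from (i) and (ii).
\end{proof}

Restricting to a set on which $\rho$ is bounded below, we arrive at the following statement.

\begin{corollary}\label{cor:frame}
For every $\varepsilon>0$ there is a compact set $G$ with $|[a,b]\setminus G|<\varepsilon$ such that the restrictions to $G$ of the $e_n$ and of a basis of $V_0$ form a frame of $L^2_{|r|}(G)$. If $f\in L^2_{|r|}$ vanishes outside $G$, then \eqref{eq:exp} converges to $f$ unconditionally in $L^2_{|r|}(G)$.
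\end{corollary}

\begin{example}
Let $r(x)=x^{-1}(1-\log|x|)^{-2}$ on $[-1,1]$, with Dirichlet conditions. The Riesz basis property fails by Parfenov's criterion; see \cite[Section~3]{CFK}. Every compact subset of $(-1,0)\cup(0,1)$ is the set $F$ of an admissible pair. Hence \eqref{eq:weak} and the conclusions of Corollary~\ref{cor:frame} hold on each such set, and $\rho$ may be taken locally bounded below away from $0$ and $\pm1$.
\end{example}

\section{Dirichlet boundary conditions and half-range expansions}\label{sec:dir}

This section is independent of the previous ones. Let $\Omega\subset\dR^d$ be a bounded Lipschitz domain. Let $r\in L^p(\Omega)$, where $p\ge1$ and $p>d/2$, be a real Borel function without zeros, extended by $0$ outside $\Omega$. Put $\Omega_\pm=\{\pm r>0\}$ and consider
\begin{equation}\label{eq:pde}
-\Delta f=\lambda rf,\qquad f\in H^1_0(\Omega).
\end{equation}
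We use the following standard facts. The embedding of $H^1_0$ in $L^2_{|r|}$ is compact and dense, and $(-\Delta)^{-1}|r|$ is bounded. There are bounded real eigenfunctions with $[e_n,e_m]=\sgn(\lambda_n)\delta_{nm}$ such that the $|\lambda_n|^{-1/2}e_n$ are an orthonormal basis of $H_0^1$. We define $c_n(f)$ as in \eqref{eq:exp}, and write $(\cdot,\cdot)$ for the inner product of $L^2_{|r|}$ and $J=\sgn r$.

\subsection{The return operator}
Let $B$ be the Brownian motion with generator $\Delta$, and let $\zeta$ be its exit time from $\Omega$. For $t\ge0$ put
\begin{gather*}
Y_s=\int_0^sr(B_u)\,du,\qquad\tau_t=\inf\{s>0:Y_s=t\},\\
T_tf(x)=\dE_x[f(B_{\tau_t});\ \tau_t<\zeta].
\end{gather*}
We write $\tau=\tau_0$, $T=T_0$ and
\[
\rho_0(x)=1-T1(x)=\dP_x(Y_s\ne0\text{ for }0<s<\zeta).
\]
The operator $T$, its duality properties and its relation to the eigenfunctions come from the Wiener--Hopf theory of Markov chains and of one-dimensional Brownian motion \cite{BRW,LMRW}; for the link with indefinite inner products see \cite{A}. We prove what we need for general $r$.

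\begin{lemma}\label{lem:T}
The operator $T$ is a self-adjoint contraction in $L^2_{|r|}$, $JT=-TJ$, and $\rho_0>0$ a.e. For $f,g\ge0$ and $t\ge0$,
\begin{equation}\label{eq:dual}
\int_\Omega g\,T_tf\,|r|\,dx=\int_\Omega f(x)|r(x)|\ \dE_x\!\!\sum_{\substack{0<s\le\tau,\ s<\zeta\\Y_s=t}}\!\!g(B_s)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Extend $B$ to all real times. The measure $\dP=\int_{\dR^d}\dP_x\,dx$ is invariant under time shifts and time reversal. Almost every path $Y$ is locally absolutely continuous. By shift invariance and Fubini's theorem, $Y'_0=r(B_0)$ holds $\dP$-a.e. Hence, for a.a.\ $x\in\Omega$ and $\dP_x$-a.s.,
\begin{equation}\label{eq:start}
\tau>0\quad\text{and}\quad\sgn Y_s=\sgn r(x)\ \text{ for }0<s<\tau.
\end{equation}
Let $\Phi\ge0$ be a measurable function of paths of finite duration, each shifted to start at time $0$. Put
\[
X(\Phi)=\dE\Bigl[|r(B_0)|\sum_{s>0,\ Y_s=t}\Phi(B|_{[0,s]})\Bigr].
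\]
By shift invariance and the area formula $\int\varphi(s)|Y'_s|\,ds=\int\sum_{Y_s=y}\varphi(s)\,dy$,
\[
X(\Phi)=\dE\int_\dR\ \sum_{\substack{s<s'\\Y_s=y,\ Y_{s'}=y+t}}\chi_{[0,1]}(s)\,\Phi(B|_{[s,s']})\,dy.
\]
Now apply the area formula in $s'$, shift time by $s'$, and integrate over $s'$. This gives
\[
X(\Phi)=\dE\Bigl[|r(B_0)|\sum_{s>0,\ -Y_{-s}=t}\Phi(B|_{[-s,0]})\Bigr].
\]
By time reversal, $X(\Phi)$ is therefore unchanged if $\Phi$ is evaluated on the reversed path. Along the reversed path of duration $s$, the role of $Y_u$ is played by $t-Y_{s-u}$.

Take $\Phi=g(B_0)f(B_s)$ for paths which stay in $\Omega$ and satisfy $Y\ne t$ on $(0,s)$, and $\Phi=0$ otherwise. This proves \eqref{eq:dual}. For $t=0$ it says that the sub-Markov kernel $T$ is symmetric with respect to $|r|\,dx$. So $T$ is a self-adjoint contraction.

Next take $t=0$, and let $\Phi$ be the indicator that the path stays in $\Omega$ and $r(B_0)Y<0$ on $(0,s)$. Then $X(\Phi)=0$ by \eqref{eq:start}. After reversal this says that, on $\{\tau<\zeta\}$, the sign of $r(B_\tau)$ is a.s.\ opposite to that of $Y$ on $(0,\tau)$. Hence $JT=-TJ$.

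For $y>0$ let $N_y$ be the set of $x\in\Omega$ with $\dP_x(\int_0^\zeta|r(B_u)|\,du<y)=0$. Fix $s>0$. By the Cameron--Martin theorem, for $x\in N_y$ the event $\{\zeta\le s,\ \int_0^s|r(B_u)|\,du<y\}$ remains null if a constant drift is added to $B$. As the drift tends to infinity, the probability of $\zeta\le s$ tends to $1$. For every drift, the probability of $\int_0^s|r(B_u)|\,du\ge y$, integrated over $x$, is at most $s\|r\|_{L^1}/y$. Thus $|N_y|\le s\|r\|_{L^1}/y$ for all $s$, and $|N_y|=0$. By \eqref{eq:start}, for a.a.\ $x$ there is $s>0$ with $\dP_x(s<\tau\wedge\zeta)>0$. On this event $Y_s\ne0$, and a.s.\ $B_s\notin\bigcup_yN_y$. The Markov property at time $s$ gives $\rho_0(x)>0$.
\end{proof}

\begin{lemma}\label{lem:phi}
The functions $\phi_n=e_n\chi_{\{\lambda_nr>0\}}$ satisfy $e_n=(1+T)\phi_n$ and span a dense subspace of $L^2_{|r|}$.
\end{lemma}

\begin{proof}
The process $e_n(B_{s\wedge\zeta})+\lambda_n\int_0^{s\wedge\zeta}(re_n)(B_u)\,du$ is a martingale. Let $\eta\in C^1(\dR)$, with $\eta$ and $\eta'$ bounded on the half-axis containing $r(x)$. Integration by parts and optional stopping give, for a.a.\ $x$,
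\begin{equation}\label{eq:dynkin}
\eta(0)(Te_n-e_n)(x)=\dE_x\int_0^{\tau\wedge\zeta}(\eta'-\lambda_n\eta)(Y_s)\,(re_n)(B_s)\,ds.
\end{equation}
With $\eta(t)=\e^{\lambda_nt}$ we get $Te_n=e_n$ on $\{\lambda_nr<0\}$. Since $JT=-TJ$, this is the first claim.

Let $f\in C(\overline\Omega)$ and $a_n(t)=[T_tf,e_n]$. For $\xi\in C_c(0,\infty)$, \eqref{eq:dual} and the area formula give
\[
\int_0^\infty\xi a_n\,dt=\int_\Omega f(x)|r(x)|\ \dE_x\int_0^{\tau\wedge\zeta}\xi(Y_s)(re_n)(B_s)\,ds\,dx.
\]
By \eqref{eq:dynkin} this vanishes for $\xi=\eta'-\lambda_n\eta$ with $\eta\in C^1_c(0,\infty)$. Hence $a_n(t)=\gamma_n\e^{-\lambda_nt}$ a.e. As $a_n$ is bounded, $\gamma_n=0$ for $\lambda_n<0$. Since $rT_tf\in H^{-1}$, we have $\sum|\gamma_n|^2\e^{-2\lambda_nt}/\lambda_n<\infty$ for a.a.\ $t>0$. Therefore $\sum_{\lambda_n>0}\gamma_n\e^{-\lambda_nt}e_n$ converges in $H_0^1$ for all $t>0$, and it equals $T_tf$ for a.a.\ $t$. By \eqref{eq:start}, $T_tf\to f$ boundedly and a.e.\ on $\Omega_+$ as $t\searrow0$. So $f\chi_{\Omega_+}$ lies in the closed span of the $\phi_n$. The same argument applies to $-r$.
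\end{proof}

\subsection{The Plancherel formula and its consequences}

\begin{theorem}\label{th:planch}
Consider problem \eqref{eq:pde}.
\begin{enumerate}
\item[(i)] Let $f\in L^2_{|r|}$, and let $\mu_f$ be its spectral measure with respect to $T$. Then
\[
\sum_n|c_n(f)|^2=\int_{(-1,1)}\frac{1-s}{1+s}\,d\mu_f(s),
\]
and
\begin{equation}\label{eq:explicit}
\frac12\int_\Omega|f|^2\rho_0|r|\,dx\le\sum_n|c_n(f)|^2\le2\int_\Omega|f|^2\rho_0^{-1}|r|\,dx.
\end{equation}
If the sum is finite, then $\sum c_n(f)e_n$ converges to $f$ unconditionally in $L^2_{\rho_0|r|}$.
\item[(ii)] For every $\phi\in L^2_r(\Omega_+)$ there is exactly one square summable sequence with
\[
\phi=\sum_{\lambda_n>0}c_ne_n\quad\text{in measure on }\Omega_+.
\]
The series converges unconditionally in $L^2_{\rho_0r}(\Omega_+)$, and $\sum|c_n|^2\le\int_{\Omega_+}|\phi|^2r\,dx$.
\end{enumerate}
\end{theorem}

\begin{proof}
Symmetry of the kernel gives $|(Tg,g)|\le\int|g|^2\,T1\,|r|\,dx$, that is,
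\begin{equation}\label{eq:gap}
1\pm T\ge\rho_0.
\end{equation}
In particular $\pm1$ are not eigenvalues of $T$, and $D=(1-T^2)^{1/2}$ has dense range. By Lemma~\ref{lem:phi} and $JT=-TJ$,
\begin{equation}\label{eq:coef}
c_n(f)=((1-T)f,\phi_n).
\end{equation}
Taking $f=e_m$, we see that the functions $D\phi_n$ are orthonormal. By Lemma~\ref{lem:phi} they form a basis. Hence $(c_n(f))\in\ell^2$ if and only if $(1-T)f=Dg$ for some $g\in L^2_{|r|}$, and then $\sum|c_n(f)|^2=(g,g)$. This is the Plancherel formula. The bounds \eqref{eq:explicit} follow from \eqref{eq:gap} and
\[
\frac{1-s}2\le\frac{1-s}{1+s}\le\frac2{1+s},\qquad-1<s<1.
\]
For the convergence, apply the first bound to the difference of $f$ and a partial sum.

To prove (ii), extend $\phi$ by zero and put $f=(1+T)\phi$. Then $f=\phi$ on $\Omega_+$, and $c_n(f)=(D\phi,D\phi_n)$ by \eqref{eq:coef}. These numbers vanish for $\lambda_n<0$, since $D$ commutes with $J$. So existence and the bound follow from (i).

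For uniqueness, note that the form $\mathcal E(g)=(Dg,Dg)$ equals
\[
\frac12\iint|g(x)-g(y)|^2\,T^2(x,dy)|r(x)|\,dx+\int|g|^2(1-T^21)|r|\,dx.
\]
Both marginals of the measure in the double integral are absolutely continuous. By Fatou's lemma, $\mathcal E$ is lower semicontinuous under convergence a.e. Enumerate the positive eigenvalues, let $(c_n)\in\ell^2$, and suppose that $g_N=\sum_{n\le N}c_n\phi_n\to0$ in measure. Along an a.e.\ convergent subsequence,
\[
\sum_{n\le N}|c_n|^2=\mathcal E(g_N)\le\liminf_{M\to\infty}\mathcal E(g_N-g_M)=\sum_{n>N}|c_n|^2.
\]
Letting $N\to\infty$ shows that all $c_n$ vanish.
\end{proof}

\begin{remark}
The spectrum of $T$ is symmetric because $JT=-TJ$. So the Plancherel formula shows that the $e_n$ are a Riesz basis of $L^2_{|r|}$ exactly when $\|T\|<1$. When this fails, the pointwise bound \eqref{eq:gap} still holds, and it is enough for the expansions to converge.
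\end{remark}

\end{document}
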